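# Kronecker pairs and Orlov spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlov asked whether the generation times of the generators of a derived category form an interval of integers. Ballard, Favero and Katzarkov proposed to use the missing integers as an obstruction to rationality. We prove that in a saturated category containing a Kronecker pair, every integer from the Rouquier dimension onward is a generation time. This determines the spectrum, up to its minimum, for cubic threefolds and fourfolds, rational surfaces and wild quivers. The same holds for the blow-up at one point of any smooth quasi-projective variety of dimension at least three. In particular the proposed obstruction vanishes on some model of every such variety.

## 1. Introduction

A generator $G$ of a triangulated category $\mathcal T$ builds every object by a tower of exact triangles. Dimitrov, Haiden, Katzarkov and Kontsevich [DHKK] count the copies of $G$ in such a tower and obtain complexity and entropy. One can instead allow any number of copies in each layer and count the layers. This gives the *generation time* of $G$ [BV, Ro]. The set of all finite generation times is the *Orlov spectrum* $\mathrm{OSpec}\,\mathcal T$, and its minimum is the Rouquier dimension $\mathrm{rdim}\,\mathcal T$.

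Orlov asked whether the spectrum of a smooth quasi-projective variety is bounded, and whether it is an interval [Or, Questions 12, 13]. He found $\{1\}$ for affine curves and $\{1,2\}$ for $\mathbb P^1$. Ballard, Favero and Katzarkov [BFK] found $\{1,2,3,4\}$ for elliptic curves and $\{0,\dots,n-1\}$ for quivers of type $A_n$. They also showed that *gaps*, meaning runs of missing integers, occur for singularity categories.

They then proposed gaps as a birational invariant. Granting three conjectures, a rational $n$-fold has no gap of length greater than $n-2$ [BFK, Corollary 1.15]. They suggested that this could prove the irrationality of a generic cubic fourfold. The idea was pursued for double solids in [IKP]. To decide whether the criterion applies to a variety, one has to control its whole spectrum, including the values just above the Rouquier dimension.

Our tool is the second main idea of [DHKK]. There, an exceptional pair with at least three extensions, called a *Kronecker pair*, is used to transport the dense set of stable phases of a wild Kronecker quiver into a larger category. We show that such a pair also transports generation times, and does so exactly (Theorem 3.3).

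**Theorem.** *Let $\mathcal T$ be a saturated category containing a Kronecker pair, and let $r=\mathrm{rdim}\,\mathcal T$. Then*
$$\mathrm{OSpec}\,\mathcal T=\{r,\ r+1,\ r+2,\ \dots\}.$$

No knowledge of $r$ is needed, and the rest of the category is arbitrary. In Section 4 we deduce the following (Corollaries 4.1 and 4.2).

**Theorem.** *The Orlov spectrum is unbounded and has no gaps for:*

- *smooth complex hypersurfaces of dimension $n\ge2$ and degree at most $n$, in particular all cubic threefolds and fourfolds;*
- *smooth projective rational surfaces, smooth quartic double solids and the Artin–Mumford threefold;*
- *the blow-up at a point of any smooth quasi-projective variety of dimension at least three.*

The criterion of [BFK] therefore says nothing about cubic fourfolds. By the last item, any birational invariant read off from gaps is trivial in dimension at least three.

For connected acyclic quivers, the division found in [DHKK] for stable phases reappears (Theorem 4.4).

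| Quiver | Stable phases [DHKK] | Orlov spectrum |
|---|---|---|
| Dynkin | finite | finite |
| Euclidean | finite, or two limit points | finite |
| all others | can be dense in an arc | $\{1,2,3,\dots\}$ |

The proof has two parts. In Section 2 we hide each of the two simple Kronecker modules at one end of a long chain of mutually orthogonal bricks. A spectral sequence shows that a tower can remove only one brick per layer, which gives a sharp lower bound.

In Section 3 we start from an optimal tower in $\mathcal T$ and collect its Kronecker part into two adjacent layers. The remaining layers can then run in parallel with the two chains, which gives the matching upper bound.

Mutations were already used to bound gaps in [BFK, Theorem 1.10], the closest earlier result. Filtrations by orthogonal bricks go back to Ringel [Ri], and the dimension count in Lemma 2.3 is Schofield's [Sc].

We do not settle Orlov's question for varieties without a Kronecker pair, such as Calabi–Yau varieties. Section 5 lists what remains.

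## 2. Slow generators for the Kronecker quiver

In this section we construct generators of the subcategory spanned by a Kronecker pair and bound their generation times from below. Throughout, $k$ is an algebraically closed field and all categories are $k$-linear.

### 2.1. Towers

For classes of objects $\mathcal X,\mathcal Y$, let $\mathcal X*\mathcal Y$ consist of the middle terms of exact triangles $X\to E\to Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. Let $\mathcal X\diamond\mathcal Y$ consist of their direct summands.

Both operations are associative. For classes closed under finite sums, $\mathcal X_1\diamond\dots\diamond\mathcal X_n$ consists of the summands of objects of $\mathcal X_1*\dots*\mathcal X_n$, and it does not change when summands are adjoined to the $\mathcal X_i$ [BV, §2.2]. We will often use:

$$\text{if }\mathrm{Hom}^*(\mathcal Y,\mathcal X)=0,\text{ then every object of }\mathcal X*\mathcal Y\text{ is a direct sum }X\oplus Y.\tag{2.1}$$

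Write $[G]$ for the class of summands of finite sums of shifts of $G$. Put $[G]^n=[G]\diamond\dots\diamond[G]$ with $n$ factors, and $[G]^0=0$. Thus $[G]^n$ consists of the summands of objects $P$ admitting a tower
$$0=P_0\to P_1\to\dots\to P_n=P$$
whose $n$ cones, the *layers*, lie in $[G]$.

**Definition 2.1.** The *generation time* of $G$ is the least $t$ with $[G]^{t+1}=\mathcal T$. If it is finite, $G$ is a *strong generator*.

### 2.2. Kronecker pairs

**Definition 2.2** ([DHKK, §3.3])**.** A *Kronecker pair* is a pair $(S_1,S_2)$ of exceptional objects such that
$$\mathrm{Hom}^*(S_2,S_1)=0,\qquad \mathrm{Hom}^{\le0}(S_1,S_2)=0,\qquad l:=\dim\mathrm{Hom}^1(S_1,S_2)\ge3.$$
We assume that $\mathrm{Hom}^*(S_1,S_2)$ is finite dimensional. It may be nonzero in degrees above one.

Let $\mathcal A=[S_2]*[S_1]$ be the triangulated subcategory generated by the pair. We use the following result of [DHKK, §3.3]. The extension closure $\mathcal H$ of the pair is the heart of a bounded t-structure on $\mathcal A$. It is equivalent to the category of finite dimensional representations of the quiver with two vertices and $l$ parallel arrows. Under this equivalence $S_1$ is the simple module at the source and $S_2$ the simple module at the sink.

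We write $H^q:\mathcal A\to\mathcal H$ for the cohomology functors. A *brick* is an object of $\mathcal H$ with endomorphism ring $k$. Since $S_1$ is injective and $S_2$ is projective in $\mathcal H$,

$$\mathrm{Hom}(S_1,M)=0=\mathrm{Hom}(M,S_2)\quad\text{for every non-simple brick }M.\tag{2.2}$$

Vector space duality is an anti-equivalence of $\mathcal H$ exchanging $S_1$ and $S_2$.

### 2.3. General representations

Let $R_\alpha$ be the affine space of representations of dimension vector $\alpha=(\alpha_1,\alpha_2)$. The Euler form is
$$\langle\alpha,\beta\rangle=\alpha_1\beta_1+\alpha_2\beta_2-l\alpha_1\beta_2 .$$

**Lemma 2.3.** *If $\alpha,\beta\in\{5,6\}^2$, then $\mathrm{Hom}(M,N)=0$ for general $(M,N)\in R_\alpha\times R_\beta$.*

*Proof.* Fix $\gamma\neq0$. Consider the triples $(M,N,f)$ in which $f:M\to N$ is a morphism whose two components have ranks $\gamma_1,\gamma_2$.

The pairs of linear maps of these ranks form a variety of dimension $\sum_i\big(\alpha_i\beta_i-(\alpha_i-\gamma_i)(\beta_i-\gamma_i)\big)$. For fixed $f$, each arrow imposes $\alpha_1\beta_2-(\alpha_1-\gamma_1)(\beta_2-\gamma_2)$ independent linear conditions on $(M,N)$. So the triples form a variety of dimension $\dim(R_\alpha\times R_\beta)-D$, where
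$$D=\sum_i\gamma_i(\gamma_i-\alpha_i-\beta_i)+l\,(\gamma_1\beta_2+\alpha_1\gamma_2-\gamma_1\gamma_2).$$

The coefficient of $l$ is nonnegative, and $l\ge3$. Therefore
$$D\ \ge\ (\gamma_1-\gamma_2)^2-\gamma_1\gamma_2+3(\gamma_1+\gamma_2)\ \ge\ 0,$$
where the last step uses $\gamma_i\le6$. Since $f$ can be rescaled, the nonempty fibres over $R_\alpha\times R_\beta$ have positive dimension. Hence the projection is not dominant. ∎

For $B\in R_{(6,5)}$, let $Y(B)\in R_{(5,5)}$ be the subrepresentation obtained by omitting the last basis vector at the source. Then $B/Y(B)=S_1$, and $B\mapsto Y(B)$ is a surjective linear map.

**Lemma 2.4.** *For general $B$, the modules $B$ and $Y=Y(B)$ are bricks, $\mathrm{Hom}(Y,B)=k$ and $\mathrm{Hom}(B,Y)=0$.*

*Proof.* The condition $\dim\mathrm{Hom}(Y,B)=1$ is open, so we look for one example. Let the first three arrows of $B$ be
$$(I\,|\,0),\qquad(\Delta\,|\,0),\qquad(J\,|\,v),$$
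and let the others be zero. Here $\Delta$ is diagonal with distinct entries, and all entries of the matrix $J$ and the column $v$ equal $1$.

A morphism $Y\to B$ amounts to a matrix $h$ and a row $\phi$ with $h\Delta=\Delta h$ and $hJ-Jh=v\phi$. The first equation makes $h$ diagonal. The diagonal entries of the second give $\phi=0$, and then $h$ is scalar.

Now suppose $\mathrm{Hom}(Y,B)=k$. Then $Y$ is a brick. Also $\mathrm{Hom}(S_1,B)=0$, because $S_1$ is a quotient of $Y$ and every nonzero map $Y\to B$ is injective. The sequence $0\to Y\to B\to S_1\to0$ now shows that $B$ is a brick. Finally, a composite $B\to Y\to B$ is a non-surjective scalar, so it is zero. ∎

### 2.4. The generators $G_{a,b}$

Fix integers $a\ge1$ and $b\in\{a-1,a\}$. Choose independently, in general position,
$$X,\ \ Y^+_1,\dots,Y^+_{a-1},\ \ Y^-_1,\dots,Y^-_{b-1}\in R_{(5,5)},\qquad B^+\in R_{(6,5)},\qquad B^-\in R_{(5,6)}.$$
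Put $Y^+_a=Y(B^+)$, and define the quotient $Y^-_b=B^-/S_2$ dually. If $b=0$, omit $B^-$ and all the $Y_j^-$. By Lemmas 2.3 and 2.4 and their duals:

$$\begin{gathered}X,\ Y_j^\pm,\ B^\pm\text{ are bricks, and the only nonzero maps between two different}\\ \text{ones are multiples of }\ Y_a^+\hookrightarrow B^+\ \text{ and }\ B^-\twoheadrightarrow Y_b^- .\end{gathered}\tag{2.3}$$

We construct a module $T^+$ with a filtration
$$0=U_0\subset U_1\subset\dots\subset U_a\subset U_{a+1}=T^+$$
such that $U_j/U_{j-1}=Y_j^+$ for $j\le a$ and $T^+/U_{a-1}=B^+$. We also require that

$$0\to Y^+_j\to U_{j+1}/U_{j-1}\to Y^+_{j+1}\to0\quad\text{does not split for }1\le j<a.\tag{2.4}$$

The construction is by descending induction, starting from $B^+$. Suppose $T^+/U_j\supset Y^+_{j+1}$ has been built. The group $\mathrm{Ext}^1_{\mathcal H}(Y^+_{j+1},Y^+_j)$ is nonzero, because $\langle(5,5),(5,5)\rangle<0$. As $\mathcal H$ is hereditary, a nonzero class in it extends to $T^+/U_j$. This class defines $T^+/U_{j-1}$.

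Write $U^+=U_a$. The dual construction, starting from $B^-$, gives $T^-$ and $U^-$. For $b=0$ put $T^-=S_2$ and $U^-=0$. We obtain exact sequences

$$0\to U^+\to T^+\to S_1\to0,\qquad 0\to S_2\to T^-\to U^-\to0,\tag{2.5}$$

in which $U^+$ is filtered by the $a$ bricks $Y_j^+$ and $U^-$ by the $b$ bricks $Y_j^-$. Set
$$G_{a,b}=T^+\oplus T^-\oplus\bigoplus_{j=1}^aY_j^+\oplus\bigoplus_{j=1}^bY_j^- .$$

The subquotients $M_{ij}=U_j/U_{i-1}$, for $1\le i\le j\le a+1$, behave like the indecomposable representations of a linear quiver. The one exception is $M_{a+1,a+1}=S_1$.

**Lemma 2.5.** *Let $i'\le a$. Then $\mathrm{Hom}(M_{ij},M_{i'j'})$ is spanned by the canonical nonzero map if $i\le i'\le j\le j'$, and is zero otherwise.*

*Proof.* Put $N=M_{i'j'}$. This module is filtered by bricks $Y_m^+$ and possibly $B^+$, so $\mathrm{Hom}(S_1,N)=0$ by (2.2).

Consider a map $Y_m^+\to N$. If $j'=a+1$, its composite with $N\to B^+\to S_1$ vanishes by (2.3). So in all cases the map lands in the part of $N$ filtered by the $Y^+$'s. By (2.3) it is zero unless $i'\le m\le j'$. In that case it lands in $M_{i'm}$ and is determined by its composite with $M_{i'm}\to Y_m^+$. If $m>i'$, a nonzero composite would split the sequence (2.4) with index $m-1$. Hence $\mathrm{Hom}(Y_m^+,N)$ is $k$ for $m=i'$ and zero otherwise.

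Filtering the source, we find that $\mathrm{Hom}(M_{ij},N)$ has dimension at most one, and vanishes unless $i\le i'\le j$. If in addition $j\le j'$, the canonical map is nonzero.

It remains to treat $i\le i'\le j'<j$. A nonzero map $M_{ij}\to N$ factors through $M_{i'j}$. Its restriction to $N\subset M_{i'j}$ is nonzero, since $\mathrm{Hom}(M_{j'+1,j},N)=0$. That restriction is a scalar, so $N$ is a direct summand of $M_{i'j}$. Then $M_{j'+1,j}$ embeds in $M_{i'j}$, which contradicts the vanishing already proved. ∎

Consider diagrams of finite dimensional vector spaces
$$V=(V_{a+1}\to V_a\to\dots\to V_1).$$
Each is a direct sum of interval diagrams $I_{ij}$, supported on the vertices $i,\dots,j$. The indecomposable projectives are the $I_{1j}$.

Let $\Phi^+$ be the right exact functor to $\mathcal H$ which sends the chain $I_{11}\subset I_{12}\subset\cdots$ to $U_1\subset U_2\subset\cdots$. It is exact, because it preserves the projective resolutions of the simple diagrams. We have $\Phi^+(I_{ij})=M_{ij}$.

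Call $V$ *good* if $V_{a+1}\to V_a$ is injective. Equivalently, $V$ has no summand $I_{a+1,a+1}$. By Lemma 2.5, $\Phi^+$ is fully faithful on good diagrams.

For $1\le s\le a$, let $\mathcal R^+_s$ be the class of diagrams whose restriction to the vertices $s,\dots,a+1$ is a sum of copies of $I_{s,a+1}$ and of $I_{jj}$ with $s\le j\le a$. These diagrams are good.

**Lemma 2.6.** *If $s<a$, the cohomology of a complex with terms in $\mathcal R_s^+$ lies in $\mathcal R^+_{s+1}$.*

*Proof.* For $V\in\mathcal R_s^+$ and $j>s$ we have
$$V_j=\operatorname{im}(V_{a+1}\to V_j)\ \oplus\ \ker(V_j\to V_s).$$
This decomposition is respected by all morphisms of diagrams. On the vertices $j>s$, the first summands form a diagram whose maps are isomorphisms. The second summands form a diagram whose maps are zero and which vanishes at $a+1$. Both properties pass to cohomology. ∎

Dually, $T^-$ gives an exact functor $\Phi^-$ on diagrams $W_1\to\dots\to W_{b+1}$, and classes $\mathcal R_s^-$ for $s\le b$. Here *good* means that $W_b\to W_{b+1}$ is surjective, so quotients of good diagrams are good. The only non-good interval diagram is sent to $S_2$. By (2.3):

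$$\begin{gathered}\text{if }V\text{ and }W\text{ are good, there are no nonzero maps, in either direction,}\\ \text{between any two of }\ \Phi^+(V),\ \ \Phi^-(W),\ \ X.\end{gathered}\tag{2.6}$$

### 2.5. The lower bound

**Proposition 2.7.** *Let $P\in\mathcal A$ have a tower with $n\le b+1$ layers in $[G_{a,b}]$.*

(a) *The image of every map $H^0(P)\to X$ is a sum of copies of $S_2$.*

(b) *If also $n\le a$, then $\mathrm{Hom}(X,H^0(P))=0$.*

*Proof.* Applying $H^*$ to the tower gives an exact couple, and hence a spectral sequence of graded objects of $\mathcal H$:
$$E_1^u=H^*\big(\mathrm{cone}(P_{u-1}\to P_u)\big),\qquad d_s:E_s^u\to E_s^{u-s},\qquad1\le u\le n.$$
It stops at the $n$-th page. There $E_n^u=F_u/F_{u-1}$, where $F_u$ is the image of $H^*(P_u)$ in $H^*(P)$.

We claim that for $s\le n$ we have
$$E_s^u\cong\Phi^+(V^u_s)\oplus\Phi^-(W^u_s)$$
in each degree, with $V_s^u\in\mathcal R_s^+$ if $s\le a$ and $W_s^u\in\mathcal R_s^-$ if $s\le b$.

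For $s=1$ this holds by the definition of $G_{a,b}$. Suppose it holds for some $s<n$. Then $s\le b\le a$, so all the diagrams on this page are good. By (2.6) and full faithfulness, $d_s$ is the direct sum of the images of differentials on $V_s$ and on $W_s$. The functors $\Phi^\pm$ are exact, so the next page is obtained by taking the cohomology of these two complexes. Lemma 2.6 and its dual give the claim for $s+1$.

(a) Every $\Phi^+(V)$ is the sum of the image of a good diagram and of copies of $S_1$. By (2.2) and (2.6) it has no nonzero map to $X$.

Next, $W_n^u$ is good for $u<n$. If $n\le b$, this is part of the claim. If $n=b+1$ and $u<n$, then $d_b$ vanishes on $E_b^u$, because $u-b\le0$. So $W_n^u$ is a quotient of the good diagram $W_b^u$.

Thus a map $H^0(P)\to X$ kills $F_{n-1}$ and factors through $E_n^n$. There it can be nonzero only on summands isomorphic to $S_2$.

(b) If $n\le a$, all the $V_n^u$ are good. So $H^0(P)$ is filtered by images of good diagrams and copies of $S_2$. Apply (2.2) and (2.6). ∎

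**Theorem 2.8.** *The object $X$ does not lie in $[G_{a,b}]^{\,a+b+1}$.*

*Proof.* Suppose it does. Then $X$ is a summand of an object $E$ in a triangle $P\to E\to P'$, where $P$ has a tower with $b+1$ layers and $P'$ has one with $a\le b+1$ layers.

By Proposition 2.7(b), the composite $X\to H^0(E)\to H^0(P')$ is zero. So $X$ lies in the image of $H^0(P)$. Composing with the retraction $H^0(E)\to X$ gives a surjection $H^0(P)\to X$. This contradicts Proposition 2.7(a). ∎

## 3. Categories containing a Kronecker pair

We now lift $G_{a,b}$ to the ambient category without increasing its generation time. We assume that $\mathcal T$ has a strong generator, and put $r=\mathrm{rdim}\,\mathcal T$.

### 3.1. Projections

Let $\mathcal B=\mathcal A^\perp$ be the subcategory of objects $Z$ with $\mathrm{Hom}^*(\mathcal A,Z)=0$. Call the Kronecker pair *admissible* if the inclusions of $\mathcal A$ and of $\mathcal B$ have right adjoints.

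**Lemma 3.1.** *A Kronecker pair is admissible in each of the following cases:*

- *$\mathcal T$ is saturated, that is, the category of perfect modules over a smooth and proper dg algebra;*
- *$\mathcal T=D^b(M)$ with $M$ smooth and quasi-projective, and $S_1,S_2$ have proper support.*

*In both cases $\mathcal T$ has a strong generator.*

*Proof.* The space $\mathrm{Hom}^*(S_i,Z)$ is finite dimensional and dual to $\mathrm{Hom}^*(Z,\bar S_i)$. Here $\bar S_i$ is the image of $S_i$ under the Serre functor, respectively under $-\otimes\omega_M[\dim M]$.

So $\mathcal A$ is right admissible, and the exceptional pair $(\bar S_1,\bar S_2)$ generates a left admissible subcategory [BK]. The left orthogonal of the latter is $\mathcal B$, which is therefore right admissible.

For a saturated category, strong generation follows from perfectness of the diagonal bimodule. For $D^b(M)$ it is [BV, Theorem 3.1.4]. ∎

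For an admissible pair we have exact functors and functorial triangles
$$\pi Z\to Z\to\beta Z,\qquad\gamma Z\to Z\to\lambda Z,$$
with $\pi Z\in\mathcal A$, with $\beta Z,\gamma Z\in\mathcal B$, and with $\lambda Z\in\mathcal B^\perp$.

Both $\pi$ and $\lambda$ kill $\mathcal B$. Hence $\pi\lambda\cong\pi$ and $\lambda\pi\cong\lambda$, and $\lambda:\mathcal A\to\mathcal B^\perp$ is an equivalence. In particular $\lambda S_1$ and $\lambda S_2$ are exceptional, and $\mathcal B^\perp=[\lambda S_2]*[\lambda S_1]$. By adjunction,

$$\mathrm{Hom}^*(S_i,\lambda S_i)=k,\qquad\mathrm{Hom}^*(S_2,\lambda S_1)=0.\tag{3.1}$$

### 3.2. Moving the pair to the middle of a tower

**Proposition 3.2.** *There are an integer $\tau\in\{r,r+1\}$ belonging to $\mathrm{OSpec}\,\mathcal T$ and an object $C\in\mathcal B$ with the following property. Put $Z_i=S_i\oplus\lambda S_i\oplus C$. Then for all $m,n\ge0$ with $m+n=\tau$,*
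$$\mathcal T=[C]^m\diamond[Z_2]\diamond[Z_1]\diamond[C]^n .$$

*Proof.* **Step 1.** Choose $K_0$ with $\mathcal T=[K_0]^{r+1}$. Let $L$ be the exact projection onto $S_2^\perp$, given by the triangle
$$\mathrm{Hom}^*(S_2,Z)\otimes S_2\to Z\to LZ,$$
and put $K=LK_0$. Then $\mathcal T=[S_2]\diamond[K]^{r+1}$. So the generation time $\tau$ of $G_0=S_2\oplus K$ is $r$ or $r+1$.

Since $\mathrm{Hom}^*(S_2,K)=0$, we have $\pi K\in[S_1]$, and hence $\lambda K\in[\lambda S_1]$. Define
$$C=\gamma S_1\oplus\gamma S_2\oplus\gamma K\oplus\beta K .$$

**Step 2.** We show that $[G_0]\diamond[G_0]\subset[G_0]\diamond[K]$. It is enough to consider a triangle
$$A\oplus N\to Q\to A'\oplus N',\qquad A,A'\in[S_2],\quad N,N'\in[K].$$
Then $Q$ is an extension of $N'$ by an object $Q'$, which is in turn an extension of $A'$ by $A\oplus N$. We have $\mathrm{Hom}^*(A',N)=0$, and $S_2$ is exceptional. So $Q'$ is the sum of $N$ and an object of $[S_2]$, and the inclusion follows.

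Applying it repeatedly, starting from the right, we get
$$\mathcal T=[G_0]^{\tau+1}=[G_0]^m\diamond[G_0]\diamond[K]^n .$$

**Step 3.** Apply the triangle $\gamma\to\mathrm{id}\to\lambda$ to the first block and to the $K$-part of the middle layer. Apply the triangle $\pi\to\mathrm{id}\to\beta$ to the last block. Exact functors preserve the number of layers, so
$$[G_0]^m\subset[C]^m\diamond[\lambda S_2]\diamond[\lambda S_1],\qquad[G_0]\subset[S_2\oplus C]\diamond[\lambda S_1],\qquad[K]^n\subset[S_1]\diamond[C]^n .$$

By (3.1), $\mathrm{Hom}^*(S_2\oplus C,\lambda S_1)=0$. So (2.1) allows us to move the first factor $[\lambda S_1]$ past $[S_2\oplus C]$. It then merges with the second factor $[\lambda S_1]$, because $\lambda S_1$ is exceptional. This gives
$$\mathcal T=[C]^m\diamond\big([\lambda S_2]\diamond[S_2\oplus C]\big)\diamond\big([\lambda S_1]\diamond[S_1]\big)\diamond[C]^n .$$

**Step 4.** It remains to see that $[\lambda S_i]\diamond[S_i\oplus C]\subset[Z_i]$. There are no maps from $C$ to $\lambda S_i$ in any degree.

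By (3.1), a map $V\otimes S_i\to V'\otimes\lambda S_i$, with $V,V'$ graded vector spaces, is a linear map tensored with the unit $S_i\to\lambda S_i$. Choosing bases, we see that its cone is a sum of shifts of $S_i$, $\lambda S_i$ and $\gamma S_i$. All of these lie in $[Z_i]$. ∎

### 3.3. The spectrum

**Theorem 3.3.** *Let $\mathcal T$ be a triangulated category with a strong generator and an admissible Kronecker pair. Then $\mathrm{OSpec}\,\mathcal T=\{r,r+1,r+2,\dots\}$.*

*Proof.* The functor $\pi$ is essentially surjective, and $\mathcal A$ has infinitely many indecomposable objects up to shift. Hence $r\ge1$.

The integers $r$ and $\tau$ lie in the spectrum, and $\tau\le r+1$. So it suffices to realize every $t\ge\tau+1$. Write
$$t=a+b+1,\qquad a\ge1,\quad b\in\{a-1,a\},$$
and take the objects of §2.4 for these $a,b$. Since $a+b\ge\tau$, we can choose $m\le b$ and $n\le a$ with $m+n=\tau$.

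**The generator.** The sequences (2.5) give maps $U^-[-1]\to S_2$ and $S_1\to U^+[1]$.

For $Z\in\{S_2,\lambda S_2\}$, let $Z^\sharp$ be the cone of
$$U^-[-1]\to S_2\cong\pi Z\to Z .$$
For $Z\in\{S_1,\lambda S_1\}$, let $Z^\flat$ be the fibre of
$$Z\to\lambda Z\cong\lambda S_1\to\lambda U^+[1].$$
Then $\pi Z^\sharp\cong T^-$ and $\pi Z^\flat\cong T^+$. Put
$$G=C\ \oplus\ S_2^\sharp\oplus(\lambda S_2)^\sharp\ \oplus\ S_1^\flat\oplus(\lambda S_1)^\flat\ \oplus\ \bigoplus_{j=1}^bY_j^-\ \oplus\ \bigoplus_{j=1}^a\lambda Y_j^+ .$$

**Upper bound.** By construction,
$$[Z_2]\subset[U^-]\diamond[G],\qquad[Z_1]\subset[G]\diamond[\lambda U^+].$$
Proposition 3.2 therefore gives
$$\mathcal T=\big([C]^m\diamond[U^-]\big)\diamond[G]\diamond[G]\diamond\big([\lambda U^+]\diamond[C]^n\big).$$

We have $\mathrm{Hom}^*(\mathcal A,\mathcal B)=0$ and $\mathrm{Hom}^*(\mathcal B,\mathcal B^\perp)=0$. By (2.1), the extensions in both brackets are direct sums.

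Both $[C]^m$ and $[U^-]$ are contained in $[G]^b$, which is closed under direct sums. So the first bracket lies in $[G]^b$. In the same way the second lies in $[G]^a$. Thus
$$\mathcal T=[G]^{a+b+2}=[G]^{t+1}.$$

**Lower bound.** We have $\pi G\in[G_{a,b}]$. If $\mathcal T=[G]^t$, applying $\pi$ gives $X\in[G_{a,b}]^{a+b+1}$. This contradicts Theorem 2.8.

So $G$ has generation time exactly $t$. ∎

## 4. Applications

In this section $k=\mathbb C$. For a variety $M$, the spectrum and the Rouquier dimension are those of $D^b(M)$. If $M$ is smooth and quasi-projective, then $\dim M\le\mathrm{rdim}\,M\le2\dim M$ [Ro].

### 4.1. Varieties with two exceptional line bundles

**Corollary 4.1.** *Let $M$ be smooth and projective with $H^*(M,\mathcal O)=\mathbb C$. Suppose there is a line bundle $L$ with $H^*(M,L^{-1})=0$ and $h^0(L)\ge3$. Then $\mathrm{OSpec}\,M$ consists of all integers $t\ge\mathrm{rdim}\,M$.*

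*Proof.* The pair $(\mathcal O,L[-1])$ is a Kronecker pair. Apply Lemma 3.1 and Theorem 3.3. ∎

The hypothesis holds in the following cases.

1. *Fano varieties with $-K_M=iH$, where $i\ge2$ and $h^0(H)\ge3$.* Take $L=\mathcal O(H)$ and use Kodaira vanishing and Serre duality. This includes hypersurfaces of dimension $n\ge2$ and degree at most $n$, and smooth quartic double solids.

2. *Resolutions of nodal quartic double solids, such as the Artin–Mumford threefold.* Take for $L$ the pullback of $\mathcal O_{\mathbb P^3}(1)$. Nodes are rational singularities, so the direct image of $\mathcal O_M$ on $\mathbb P^3$ is $\mathcal O\oplus\mathcal O(-2)$. The three conditions follow.

3. *Rational surfaces.* On $\mathbb P^2$ take $\mathcal O(1)$. On a Hirzebruch surface take a very ample line bundle of degree one on the fibres. The conditions persist under pullback to blow-ups.

### 4.2. Blow-ups and birational invariants

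**Corollary 4.2.** *Let $M$ be a smooth quasi-projective variety of dimension $d\ge3$, and let $\widetilde M$ be its blow-up at a point. Then $\mathrm{OSpec}\,\widetilde M$ consists of all integers $t\ge\mathrm{rdim}\,\widetilde M$.*

*Proof.* Let $E\cong\mathbb P^{d-1}$ be the exceptional divisor. Its normal bundle is $\mathcal O(-1)$. So $\mathrm{Hom}^*(\mathcal O_E(i),\mathcal O_E(j))$ lies in a long exact sequence with
$$H^*(E,\mathcal O(j-i))\qquad\text{and}\qquad H^{*-1}(E,\mathcal O(j-i-1)).$$

Since $d\ge3$, the bundles $\mathcal O(-1)$ and $\mathcal O(-2)$ on $E$ have no cohomology. Hence $(\mathcal O_E(-2),\mathcal O_E(-1))$ is an exceptional pair. The morphisms from the first object to the second vanish in negative degrees and have dimension $d$ in degree zero.

Thus $(\mathcal O_E(-2),\mathcal O_E(-1)[-1])$ is a Kronecker pair with proper support. Apply Lemma 3.1 and Theorem 3.3. ∎

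One of the hypotheses behind the rationality criterion is [BFK, Conjecture 1.12]. It asserts that no gap of an admissible subcategory of $D^b(M)$ is longer than the longest gap of $D^b(M)$.

**Corollary 4.3.** *If this conjecture holds, then no smooth projective variety of dimension at least three has a gap. The same conclusion follows if the maximal length of a gap is a birational invariant, as proposed in* [IKP].

*Proof.* The category $D^b(M)$ is admissible in $D^b(\widetilde M)$, and $\widetilde M$ is birational to $M$. By Corollary 4.2, $\widetilde M$ has no gaps. ∎

So either the hypotheses of the criterion fail, or the criterion applies to no variety of dimension at least three.

### 4.3. Quivers

**Theorem 4.4.** *Let $Q$ be a connected acyclic quiver. If $Q$ is Dynkin or Euclidean, then $\mathrm{OSpec}\,D^b(Q)$ is finite. Otherwise it equals $\{1,2,3,\dots\}$.*

*Proof.* Suppose $Q$ is neither Dynkin nor Euclidean. By [DHKK, §3.4], $D^b(Q)$ contains a Kronecker pair. The path algebra has generation time at most one, so $r=1$, and Theorem 3.3 applies.

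If $Q$ is a disjoint union of Dynkin quivers, it has finitely many indecomposable representations. There are then only finitely many classes $[G]$, so the spectrum is finite.

Let $Q$ be Euclidean, with $n$ vertices and null root $\delta$, and let $G$ be a generator. Regular modules generate a proper thick subcategory. So some shift of a summand of $G$ is a preprojective or preinjective indecomposable module $E$. It is exceptional, and $\langle E,\delta\rangle\ne0$.

By [GL], $E^\perp\simeq D^b(Q')$ for an acyclic quiver $Q'$ with $n-1$ vertices. The Grothendieck group of $E^\perp$ contains no nonzero multiple of $\delta$, so its Tits form is positive definite. Hence $Q'$ is a union of Dynkin quivers. There are finitely many such quivers with $n-1$ vertices, so their spectra have a common upper bound $c$.

The projection $G'$ of $G$ to $E^\perp$ generates $E^\perp$ and lies in $[G]^2$. Therefore
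$$D^b(Q)=[E]\diamond[G']^{c+1}=[G]^{2c+3},$$
and the spectrum is bounded by $2c+2$. ∎

## 5. Open questions

### 5.1. Indecomposable categories

The upper bound in Section 3 depends on a semiorthogonal decomposition, and a connected Calabi–Yau variety has none.

**Question 5.1.** Is the Orlov spectrum of a K3 surface, or of an abelian surface, an interval?

### 5.2. Finite spectra

By Theorem 3.3, a saturated category with a gap contains no Kronecker pair. Euclidean quivers are the first candidates not covered by our method.

**Question 5.2.** Are the spectra of all Dynkin and Euclidean quivers intervals? Does any saturated category have a gap?

A gap in an admissible subcategory of a smooth projective variety would disprove [BFK, Conjecture 1.12]. Indeed, such a subcategory is also admissible in a variety of dimension at least three, and hence in a blow-up without gaps.
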